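\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Mat}{M}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Atiyah conjecture and simple rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group with no nontrivial finite normal subgroup, suppose
that the orders of its finite subgroups have a finite least common
multiple $d$, and let $K \subseteq \mathbb{C}$ be a field stable under
complex conjugation.  Linnell and Schick proved that the strong Atiyah
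conjecture for $G$ over $K$ is equivalent to the division closure of
$KG$ in the algebra of affiliated operators being a $d \times d$ matrix
ring over a skew field.  We give a short proof.  A trace computation
shows that the division closure is simple, and an element of least rank
outside a maximal right ideal then generates a minimal right ideal.  We
also show that the hypothesis on complex conjugation can be removed.
\end{abstract}

\keywords{Atiyah conjecture, division closure, simple Artinian ring}
\subjclass[2020]{Primary: 16S34; Secondary: 20C07, 22D25, 46L99}

\maketitle

\section{Introduction} \label{Sintro}

Rings have a 1, which they share with their subrings, and modules are
right modules.  Matrices act on columns from the left.  Let $G$ be a
group and let $\cN(G)$ be its von Neumann algebra.  Each $x \in \cN(G)$
has an expansion $\sum_{g\in G} x_g g \in \ell^2(G)$, and its trace is
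$\tr(x) = x_1$.  We write $\cU = \cU(G)$ for the algebra of operators
affiliated to $\cN(G)$, which is also the classical ring of fractions of
$\cN(G)$.  We shall use the following standard properties of $\cU$; see
\cite[Chapter 8]{Lueck02}.
\begin{enumerate}[(U1)]
\item The ring $\cU$ is von Neumann regular, so finitely generated
submodules of $\cU^n$ and kernels of matrices are direct summands.  Each
finitely generated right ideal is $p\,\cU$ for a unique projection
$p = p^* = p^2$, and $p \in \cN(G)$.

\item Finitely generated projective $\cU$-modules have a dimension
$\dim$, which is invariant under isomorphism, additive on direct sums,
and positive on nonzero modules.  For a projection $p$ we have
$\dim p\,\cU = \tr(p)$.  For $\alpha \in \Mat_n(\mathbb{C}G)$, the
dimension of $\ker(\alpha\colon \cU^n \to \cU^n)$ is the von Neumann
dimension of the kernel of $\alpha$ on $\ell^2(G)^n$.

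\item If $x,y \in \cU$ and $xx^* + yy^* = 0$, then $x = y = 0$.
(Indeed $\|x^*\xi\|^2 + \|y^*\xi\|^2 = 0$ for a dense set of vectors
$\xi$.)
\end{enumerate}
For $x \in \cU$, set $\rk x = \dim x\,\cU$ and
$\ker x = \{u \in \cU \mid xu = 0\}$.  By (U1) and (U2), a proper
inclusion of finitely generated right ideals strictly increases
dimension, and $\rk xy \le \min(\rk x, \rk y)$.  Also $x\,\cU = \cU$
forces $\ker x = 0$, so that $x$ is a unit.

For a subfield $K$ of $\mathbb{C}$, the \emph{division closure}
$\cD(KG)$ is the least subring of $\cU$ that contains $KG$ and contains
$x^{-1}$ whenever it contains a unit $x$ of $\cU$.  Let $\lcm(G)$ be the
least common multiple of the orders of the finite subgroups of $G$.

\begin{Def}
Suppose that $d = \lcm(G)$ is finite.  The \emph{strong Atiyah
conjecture} for $G$ over $K$ is the assertion that
$d \dim \ker\alpha \in \mathbb{Z}$ for every square matrix $\alpha$ over
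$KG$.
\end{Def}

For torsion-free groups this holds precisely when $\cD(KG)$ is a skew
field, a result that goes back to Linnell \cite{Linnell93}.  Let
$\Delta(G)$ be the set of elements of $G$ with finitely many conjugates,
and let $\Delta^+(G)$ consist of those that also have finite order.  Then
$\Delta^+(G) = 1$ if and only if $G$ has no nontrivial finite normal
subgroup.  Our aim is a short proof of the following theorem of Linnell
and Schick \cite[Theorem 1.3]{LS}.

\begin{Thm} \label{Tmain}
Suppose that $d = \lcm(G) < \infty$, that $\Delta^+(G) = 1$, and that the
field $K \subseteq \mathbb{C}$ is stable under complex conjugation.  Then
the strong Atiyah conjecture holds for $G$ over $K$ if and only if
$\cD(KG) \cong \Mat_d(F)$ for some skew field $F$.
\end{Thm}

The proof in \cite{LS} first enlarges $\cD(KG)$ to a ring $\cE(KG)$,
controls ranks there by Cramer's rule and transfinite induction, and
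constructs a decomposition of $\cE(KG)$ into minimal right ideals.  It
then excludes central idempotents by means of the center-valued
dimension, comparison of projections, the Kaplansky density theorem, and
a lemma on kernels under strong convergence.  The only other proof we
know comes from the center-valued generalization of Knebusch, Linnell
and Schick \cite{KLS}, which builds on \cite{LS} and again uses
$\cE(KG)$ and the center-valued trace.  The conjecture is also known to
make the $*$-regular closure of $KG$ semisimple (see \cite[\S 2]{SP},
where this is credited to Henneke).  That ring is regular by definition
and a priori larger than $\cD(KG)$, so this does not give Theorem
\ref{Tmain}.

We reverse the order of the two steps and stay inside $\cD(KG)$.
Simplicity comes first, from the single identity \eqref{Etrace}.  Once it
is known, one minimal right ideal suffices, and we obtain it as a
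complement to a maximal right ideal.  None of the tools listed above is
needed, and the only facts about operators that we use are (U1)--(U3).

Several ingredients are taken from \cite{LS}: choosing elements of
extreme rank, passing from an invariant right ideal to a central
projection, testing that projection against finite subgroups, and the
closing divisibility argument.  The use of $aa^* + bb^*$ in Lemma
\ref{Lprincipal} is due to Linnell \cite[Lemma 2]{Linnell08}.  Identity
\eqref{Etrace} is an elementary substitute for the computations of
center-valued traces in \cite{LS} and \cite[\S 3]{KLS}.  Lemma
\ref{Ldefinable} borrows the notions of pp-definable subgroup and
definable scalar from the model theory of modules \cite{Prest}; such
formulas are also applied to rank functions in \cite[\S 4]{LZ}.

Section \ref{Sproofs} contains the whole proof of Theorem \ref{Tmain}.
Section \ref{Sother} is a supplement.  There we remove the hypothesis on
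complex conjugation, and we recover the theorem of \cite{LS} on
$\cE(KG)$ by the same method.

\section{Proofs} \label{Sproofs}

Let $G$ be a group with $d = \lcm(G) < \infty$, let $K$ be a subfield of
$\mathbb{C}$, and write $\cD = \cD(KG)$.  Up to and including Proposition
\ref{Psimple}, we assume the strong Atiyah conjecture for $G$ over $K$.
For a finite subgroup $H$ of $G$, let $e_H$ be the projection
$|H|^{-1}\sum_{h\in H} h \in KG$.

Call $V \subseteq \cU^n$ \emph{definable} if there is a finite system of
equations $\sum_{j=1}^m a_{ij}u_j = 0$, with $a_{ij} \in KG$ and
$m \ge n$, such that $V$ consists of the tuples $(u_1,\dots,u_n)$ that
extend to a solution in $\cU^m$.  By (U1), such a $V$ is a finitely
generated submodule.  A condition built from definable ones using
``and'' and ``there exists'' is again definable: combine the systems,
keeping their auxiliary unknowns distinct.

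\begin{Lem} \label{Ldefinable}
\begin{enumerate}[\normalfont(a)]
\item If $V$ is definable, then $d \dim V \in \mathbb{Z}$.
\item If $x \in \cD$, then the relation $v = xu$ on $\cU^2$ is
definable.  Hence $xV$ is definable for each definable right ideal $V$,
and in particular $d \rk x \in \mathbb{Z}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) We have $V \cong W/W_0$, where $W$ is the module of all solutions of
the system and $W_0$ consists of those with $u_1 = \dots = u_n = 0$.
Both are kernels of matrices over $KG$.  These can be made square by
adding zero rows or columns, which changes the dimension of the kernel by
an integer.  Thus $d\dim W$ and $d\dim W_0$ are integers.

(b) The set of $x \in \cU$ for which $v = xu$ is definable contains
$KG$.  It is closed under differences, products and inverses, because
\begin{align*}
v = (x-y)u &\iff \exists\, w,w'\colon\ w = xu,\ w' = yu,\ v = w-w',\\
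v = xyu &\iff \exists\, w\colon\ w = yu,\ v = xw,\\
v = x^{-1}u &\iff u = xv.
\end{align*}
So it contains $\cD$.  Finally $xV$ is the set of $v$ for which there
exists $u \in V$ with $v = xu$.
\end{proof}

Thus $\rk$ takes only finitely many values on $\cD$, and every nonempty
subset of $\cD$ has elements of least and of greatest rank.

\begin{Lem} \label{Lprincipal}
Suppose that $K$ is stable under complex conjugation, and let $I$ be a
right ideal of $\cD$.  Then $I\cU = a\,\cU$ for some $a \in I$.
Consequently $I\cU = \cU$ only if $I = \cD$.
\end{Lem}
\begin{proof}
The ring $\cD^*$ contains $KG$ and is closed under inverses, so
$\cD \subseteq \cD^*$ and hence $\cD = \cD^*$.  Take $a \in I$ of
greatest rank and let $b \in I$.  Then $c = aa^* + bb^* \in I$.  Write
$c\,\cU = (1-q)\cU$ with $q$ a projection.  Since
$(qa)(qa)^* + (qb)(qb)^* = qcq = 0$, we have $qa = qb = 0$ by (U3), that
is $a,b \in c\,\cU$.  The choice of $a$ now gives $a\,\cU = c\,\cU$, so
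$b \in a\,\cU$.  This proves that $I\cU = a\,\cU$.  If $I\cU = \cU$, then
$a$ is a unit of $\cU$, hence of $\cD$, and $I = \cD$.
\end{proof}

\begin{Lem} \label{Linvariant}
Suppose that $\Delta^+(G) = 1$.  If $V$ is a definable right ideal of
$\cU$ with $gV = V$ for all $g \in G$, then $V = 0$ or $V = \cU$.
\end{Lem}
\begin{proof}
Write $V = p\,\cU$ with $p$ a projection.  For $g \in G$, the projection
$gpg^{-1}$ also generates $V$, so it equals $p$.  Thus the coefficients
$p_g$ are constant on conjugacy classes.  Being square summable, they
vanish outside $\Delta(G)$.

Let $H$ be a finite subgroup of $G$.  Then $e_Hp$ is a projection, and
since $H \cap \Delta(G) = 1$,
\begin{equation} \label{Etrace}
\dim e_HV = \tr(e_Hp) = \frac{1}{|H|}\sum_{h \in H} p_{h^{-1}}
= \frac{\tr(p)}{|H|}.
\end{equation}
As $e_HV$ is definable, Lemma \ref{Ldefinable} shows that $d\tr(p)$ is an
integer divisible by $|H|$.  This holds for every $H$, so $d\tr(p)$ is
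divisible by $d$.  Therefore $\dim V = \tr(p)$ is $0$ or $1$.
\end{proof}

\begin{Prop} \label{Psimple}
If $\Delta^+(G) = 1$ and $K$ is stable under complex conjugation, then
$\cD$ is a simple Artinian ring.
\end{Prop}
\begin{proof}
Let $I$ be a nonzero two-sided ideal of $\cD$.  Then $I\cU$ is invariant
under left multiplication by $G$, and it is definable by Lemmas
\ref{Lprincipal} and \ref{Ldefinable}.  So $I\cU = \cU$ by Lemma
\ref{Linvariant}, and $I = \cD$ by Lemma \ref{Lprincipal}.  Thus $\cD$ is
simple.

Let $M$ be a maximal right ideal of $\cD$, and choose
$a \in \cD \setminus M$ of least rank.  Then $\cD = a\cD + M$.  Let
$b \in a\cD \cap M$.  If $b\,\cU = a\,\cU$, then
$\cU = a\,\cU + M\cU = M\cU$, contrary to Lemma \ref{Lprincipal}.  Hence
$\rk xb \le \rk b < \rk a$ for all $x \in \cD$, and so $xb \in M$ by the
choice of $a$.  This means that $\cD b\cD \subseteq M$, and simplicity
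gives $b = 0$.

Therefore $\cD = a\cD \oplus M$, and $a\cD \cong \cD/M$ is a simple
module.  It follows that $\cD = \cD a\cD = \sum_{x \in \cD} xa\cD$ is a
sum of simple modules.  The sum can be taken finite because it contains
1, so $\cD$ is Artinian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Suppose first that $\cD \cong \Mat_n(F)$ for some $n$ and some skew field
$F$, and let $f \in \cD$ be a primitive idempotent.  Then
$\cD \cong (f\cD)^n$, and tensoring with $\cU$ gives $\rk f = 1/n$.  If
$\alpha \in \Mat_m(KG)$, then $\cD^m/\alpha\cD^m \cong (f\cD)^k$ for some
$k \ge 0$.  Hence $\cU^m/\alpha\,\cU^m \cong (f\cU)^k$, and
\begin{equation} \label{Ecount}
\dim\ker\alpha = \dim (\cU^m/\alpha\,\cU^m) = k/n.
\end{equation}
When $n = d$, this is the strong Atiyah conjecture.

Conversely, assume the conjecture.  Proposition \ref{Psimple} and the
Wedderburn--Artin theorem give $\cD \cong \Mat_n(F)$ for some $n$ and
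$F$.  Since $\rk f = 1/n$, Lemma \ref{Ldefinable} shows that $n \mid d$.
For a finite subgroup $H$, the kernel of $1-e_H$ is $e_H\cU$, of
dimension $1/|H|$, so $|H|$ divides $n$ by \eqref{Ecount}.  Thus
$d \mid n$, and $n = d$.
\end{proof}

\section{Other fields and other closures} \label{Sother}

Complex conjugation entered Section \ref{Sproofs} only through Lemma
\ref{Lprincipal}.  It can be avoided by adapting an argument of Flanders
\cite{Flanders}: if $a$ has greatest rank in a linear space of matrices
over an infinite field, then every member of the space maps the kernel of
$a$ into the image of $a$.

\begin{Thm} \label{Tanyfield}
Theorem \ref{Tmain} holds for every subfield $K$ of $\mathbb{C}$.
\end{Thm}
\begin{proof}
It is enough to prove the conclusion of Lemma \ref{Lprincipal} for
arbitrary $K$, assuming the conjecture and $\Delta^+(G) = 1$.  Let $I$ be
a right ideal of $\cD$ and take $a \in I$ of greatest rank.  If $a$ is a
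unit, then $I\cU = a\,\cU$.  Otherwise $\ker a = p\,\cU$ for a nonzero
projection $p$.  Finite sums of the right ideals $g\ker a$, $g \in G$,
are definable, and one of greatest dimension contains them all.  So
$\sum_{g \in G} gp\,\cU = \cU$ by Lemma \ref{Linvariant}.  Since
$Ig = I$, we get $I\cU = Ip\,\cU$, and it remains to show that
$cp \in a\,\cU$ for all $c \in I$.

Suppose that $cp \notin a\,\cU$, and set $x = a + cp$ and $y = c(1-p)$.
Then $x(1-p) = a$ and $xp = cp$, so $\epsilon = \rk x - \rk a$ is
positive.  Choose $x' \in \cU$ with $xx'x = x$.  The right ideals
$\ker(1+tx'y)$, $t = 1,2,\dots$, are eigenspaces of $x'y$ for distinct
eigenvalues.  Their sum is therefore direct, and we can fix $t$ with
$\dim\ker(1+tx'y) < \epsilon$.  Now
\[
(a+tc)(1-p+t^{-1}p) = x+ty
\quad\text{and}\quad
x'(x+ty)x'x = (1+tx'y)x'x.
\]
As $\rk x'x = \rk x$, we conclude that
\[
\rk(a+tc) \ge \rk\bigl((1+tx'y)x'x\bigr) > \rk x - \epsilon = \rk a.
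\]
This is impossible, because $a+tc \in I$.
\end{proof}

We turn to groups that may have finite normal subgroups.  The
\emph{extended division closure} $\cE = \cE(KG)$ of \cite{LS} is the
least subring of $\cU$ that contains $KG$, is closed under inverses, and
contains every central idempotent $e$ of $\cU$ for which
$e\,\cU = x\,\cU$ with $x$ in the subring.  The next result is
\cite[Theorem 1.5]{LS}.

\begin{Thm} \label{Textended}
Suppose that $\lcm(G) < \infty$, that $K$ is stable under complex
conjugation, and that the strong Atiyah conjecture holds for $G$ over
$K$.  Then $\cE$ is semisimple Artinian.
\end{Thm}
\begin{proof}
Suppose that $x\,\cU = e\,\cU$ with $e$ a central idempotent of $\cU$.
Then $e$ is a projection by (U1), and $w = x+1-e$ is a unit with
$x = ew$.  Hence $x^*\cU = e\,\cU$, and $v = eu$ holds if and only if
$v \in x\,\cU$ and $xv = xu$.  The first fact shows that $\cE^*$ has the
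closure properties defining $\cE$, so $\cE = \cE^*$.  The second shows
that the ring of all $x$ for which $v = xu$ is definable has these
properties too.  Thus Lemmas \ref{Ldefinable} and \ref{Lprincipal} hold
for $\cE$.

Let $I$ be a two-sided ideal of $\cE$, and write
$I\cU = x\,\cU = p\,\cU$ with $x \in I$ and $p$ a projection.  As in
Lemma \ref{Linvariant}, $p$ commutes with $G$, so it is central in
$\cN(G)$ and in $\cU$.  Then $p \in \cE$ and $p = x(x+1-p)^{-1} \in I$,
so $I = p\,\cE$.

Now let $M$ be a maximal right ideal of $\cE$, choose
$a \in \cE \setminus M$ of least rank, and let $b \in a\cE \cap M$.  As
in Proposition \ref{Psimple}, $\cE b\,\cE \subseteq M$.  Write
$\cE b\,\cE = p\,\cE$ with $p$ a central projection.  Then $ap \in M$, so
$a(1-p) \notin M$.  Since $\rk a = \rk ap + \rk a(1-p)$, the choice of
$a$ forces $ap = 0$, whence $b = pb \in pa\,\cE = 0$.  Thus $a\cE$ is a
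minimal right ideal not contained in $M$.  No maximal right ideal
therefore contains the socle of $\cE$, and $\cE$ equals its socle.
\end{proof}

\end{document}
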